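\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{\bf Classification of Majorana neutrino masses induced by rigid instantons on toroidal orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Majorana masses of three right-handed neutrinos induced by rigid E2-branes on the $\Z_2\times\Z_2'$ orbifold. The cycles are factorizable and transverse, with arbitrary winding numbers, positions and discrete Wilson lines. One instanton gives a full-rank matrix only if its intersection numbers on the flavor torus add up to that of the neutrinos, and this matrix is then independent of the instanton up to a factor. Every other contribution is a product of two linear forms. We also determine the span of all contributions when the three generations come from one torus. Of eighteen possible configurations, exactly eight constrain the total mass matrix. They include an exact bimaximal symmetry, the Hessian matrix of the Klein quartic, and masses proportional to the Jacobi theta constants.
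\end{abstract}

\section{Introduction}

The seesaw mechanism explains why neutrinos are light, but it leaves the mass matrix of the right-handed neutrinos free. String theory can do better. In intersecting D-brane models this matrix vanishes in perturbation theory and is generated by D-brane instantons \cite{BCW,IU}, so its flavor structure is computable. The $\Z_2\times\Z_2'$ orbifold is the standard setting for the computation, because it has the rigid cycles that the instantons need \cite{BCMS,CRW}.

Kobayashi, Tatsuta and Uemura \cite{KTU} computed the matrix for three brane configurations on this orbifold. They found a bimaximal $\Z_2$ symmetry in two of them, reported a general full-rank matrix in the third, and left the systematic study open. Hoshiya et al.\ \cite{Hoshiya} later classified the zero-mode configurations on magnetized $T^2/\Z_2$, computed three-generation matrices case by case, and found bimaximal mixing for even flux. Modular properties were studied in \cite{Kikuchi}, and it has been noticed in examples that different instantons can give the same matrix \cite{HKKU}. In these magnetized models the fluxes of the instanton zero-modes add up to the neutrino flux. General winding numbers obey no such relation.

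In this paper we solve the problem for general winding numbers and all values of the K\"ahler moduli. There are two main results.
\begin{itemize}
\item We list the mass matrices that one instanton can induce and give a necessary and sufficient condition for rank three. For given D6-branes the rank-three matrix is unique up to a factor. In particular, Model 2 of \cite{KTU} turns out to have rank two.
\item When the three generations come from one torus, we determine the linear span of all instanton contributions. This gives predictions that do not depend on instanton actions or one-loop determinants.
\end{itemize}

Section 2 describes the rigid cycles and their couplings. Section 3 treats one instanton and section 4 the sum over instantons. We conclude in section 5. Two appendices contain the remaining proofs.

\section{D-brane instantons and rigid cycles}

\subsection{Mass terms}

Three neutrinos $\nu_c$ live between the branes D6$_a$ and D6$_b$. We consider a single E2-brane $E$ with exactly two zero-modes $\alpha_i$ in the $aE$ sector and two zero-modes $\beta_j$ in the $Eb$ sector. As in the neutrino models of \cite{KTU}, the three cycles are rigid and factorizable, and no two are parallel on any $T^2$. These assumptions hold throughout.

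We write $\alpha_i\beta_j$ for the linear form $\sum_c d^{ij}_c\nu_c$, where $d^{ij}_c$ is the 3-point coupling. The zero-mode integral gives
\begin{equation}
W=\sum_E\kappa_EW_E,\qquad
W_E=(\alpha_0\beta_0)(\alpha_1\beta_1)-(\alpha_0\beta_1)(\alpha_1\beta_0).
\label{W}
\end{equation}
The weight $\kappa_E$ contains the classical action and the flavor-independent quantum factors \cite{CRW}. It vanishes if $E$ has further unlifted zero-modes, which depends on the orientifold and on the other branes. We leave the weights arbitrary, so our constraints hold whichever instantons survive.

\subsection{Rigid cycles}

On one $T^2$, a cycle $x$ has a primitive winding vector $v_x\in\Z^2$. It passes through two of the four fixed points and carries a sign at each. The product of the two signs is its Wilson line. We collect these data in a vector
\begin{equation}
t_x=\pm e_i\pm e_j\in\Z^4 ,
\end{equation}
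where $e_i$ stands for the $i$-th fixed point. These are the 24 roots of $D_4$.\footnote{The same root system is familiar from the mirror description, the weighted projective line of type $(2,2,2,2)$.} They fall into three classes of eight, one for each value of $v_x$ mod 2. The twisted charges of a rigid 3-cycle \cite{BCMS} are the tensor products of two of its three roots $t_x^1,t_x^2,t_x^3$. Reversing all three roots does not change the cycle.

Let $H_{xy}$ be the space with one orthonormal state for each intersection point on one $T^2$. The reflection $P$ of the torus has trace $t_x\cdot t_y$ on it. Its eigenspaces $H^\pm_{xy}$ therefore have dimensions
\begin{equation}
n^\pm_{xy}=\tfrac12\left(I_{xy}\pm t_x\cdot t_y\right),\qquad I_{xy}=|\det(v_x,v_y)| .
\label{dim}
\end{equation}
The orbifold projection fixes the signs of $P_1P_2$ and $P_2P_3$ in each sector. The coupling vanishes unless, for each twist, the signs of the three sectors multiply to one \cite{KTU}. When they do, we absorb them into $t_b^n$ and $t_E^n$. The physical states are then
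\begin{equation}
\cH^+_{xy}\oplus\cH^-_{xy},\qquad
\cH^\pm_{xy}=H^{1,\pm}_{xy}\otimes H^{2,\pm}_{xy}\otimes H^{3,\pm}_{xy}.
\label{states}
\end{equation}

\subsection{Couplings on one torus}

The coupling is a product of three sums over triangles, one for each torus \cite{CIM,CRW}. A triangle is weighted by its Wilson line sign and by $e^{2\pi i\rho\,{\rm Area}}$. Here the torus has unit area and $\rho$ is its complexified K\"ahler modulus. Each sum defines a product $H_{aX}\times H_{Xb}\to H_{ab}$ that conserves parity, where $X$ is the 1-cycle of the instanton.

Only holomorphic discs contribute to the superpotential. The cyclic order of $a,X,b$ around a triangle is thus fixed by the chirality of the neutrinos. We can choose orientations such that
\begin{equation}
N=\det(v_a,v_b),\qquad p=\det(v_a,v_X),\qquad q=\det(v_X,v_b)
\end{equation}
are positive for every contributing $X$. We then say that $X$ lies between $a$ and $b$. In a suitable lattice basis
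\begin{equation}
v_a=(1,0),\qquad v_b=(-s,N),\qquad
v_X=\frac{qv_a+pv_b}{N}=\Big(\frac{q-sp}{N},\,p\Big).
\label{frame}
\end{equation}
The residue $s$ mod $N$ is coprime to $N$ and depends only on the D6-branes. Since the vectors are primitive, any two of $p,q,N$ have the same greatest common divisor. Exchanging $a$ and $b$ and reversing the orientation of the torus maps $(s,p,q)$ to $(s^{-1},q,p)$ and preserves the triangle sums.

If $n^+_{aX}=n^+_{Xb}=k$, let $D_X$ be the determinant of the $k\times k$ matrix $(\alpha_i\beta_j)$ of even modes, with $D_X=1$ for $k=0$. We call $X$ a \emph{doublet} if $k=2$ and a \emph{singlet} if $k=1$. For a singlet we write $u_X=D_X\in H^+_{ab}$. We call $X$ \emph{additive} if
\begin{equation}
s=N-1,\qquad p+q=N .
\end{equation}
This is the case dual to the magnetized models of \cite{Hoshiya}.

We need three properties of the product, which are proved for all $\rho$ in appendix A. The cycles $F,G,X,X_k$ lie between $a$ and $b$.

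\begin{description}
\item[(P1)] Let $v_X=v_F+v_G$, $t_X=t_F+t_G$, $\det(v_F,v_G)=1$ and $n^+_{aX}=n^+_{Xb}$. If $n^+_{aF}=n^+_{Fb}$, then $D_X$ is a nonzero multiple of $D_FD_G$. If $n^+_{aF}>n^+_{Fb}$, then $D_X=0$.

\item[(P2)] Suppose that an integer linear form $\ell$ has $\ell(v_X)=1$ and $\ell(v_a),\ell(v_b)>0$. Then $\alpha\beta\ne0$ whenever $\alpha,\beta\neq0$. Such an $\ell$ exists if $X$ is additive, if $p=1$ and $q<N$, or if $q=1$ and $p<N$.

\item[(P3)] Let $X_1,\dots,X_m$ be distinct cycles with the same winding vector, $q=1$ and $t_b\cdot t_{X_k}=1$. If $mp>N$, the spaces $H^+_{aX_k}H^+_{X_kb}$ span $H^+_{ab}$. If the $X_k$ are singlets with $p=1$, $N\ge4$ and $m\le3$, the $u_{X_k}$ are linearly independent. The same holds with $a\leftrightarrow b$ and $p\leftrightarrow q$.
\end{description}

Property (P1) is an algebraic counterpart of the continuity of superpotentials when an instanton splits \cite{GU}.

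\section{Majorana masses from one instanton}

\subsection{Reduction to one torus}

By reversing the roots of $b$ we arrange $\dim\cH^+_{ab}>\dim\cH^-_{ab}$. Up to a permutation of the tori, three generations then arise in two ways.
\begin{description}
\item[Type A.] $n^+_{ab}=(3,1,1)$ and $\cH^-_{ab}=0$. On the first torus $N=6-t_a\cdot t_b\in\{4,\dots,8\}$ and $n^-_{ab}>0$. Hence one of the other tori has $I_{ab}=1$.
\item[Type B.] $n^+_{ab}=(2,1,1)$ and $n^-_{ab}=(1,1,1)$, so that $I_{ab}=(3,2,2)$. We call the state in $\cH^-_{ab}$ $\nu_-$.
\end{description}
We call the first torus the flavor torus and put $V=H^{1,+}_{ab}\simeq\cH^+_{ab}$.

Suppose first that the two $\alpha_i$ have the same label $\pm$ in (\ref{states}), and likewise the two $\beta_j$. Reversing the roots of $E$ if necessary, we give the $\alpha_i$ the label $+$. If the $\beta_j$ have the label $-$, then $W_E=0$ for type A and $W_E\propto\nu_-^2$ for type B. Otherwise each of the indices $i,j$ comes from one torus, and there are three cases.
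\begin{itemize}
\item The two tori differ. One of them, say that of $j$, has $n^+_{ab}=1$. Then $\alpha_i\beta_j=c_jx_i$ with numbers $c_j$ and $x_i\in V$, so $W_E=0$, as in \cite{IU,HKU}.
\item Both are the flavor torus. Then $W_E$ is $D_X$ for a doublet $X$ on it, multiplied by the squares of the singlet couplings on the other two tori.
\item Both are the second torus, or both the third. Then $\alpha_i\beta_j=c_{ij}u_X$ for a singlet $X$ on the flavor torus, so $W_E\propto u_X^2$. This is the factorized form of \cite{AIM}.
\end{itemize}

Suppose next that $\alpha_0$ and $\alpha_1$ have opposite labels; the case of the $\beta_j$ is symmetric. Then $p=2$ on every torus. One torus has odd $N$ and hence odd $q$, so the $\beta_j$ have a common label, which we take to be $+$. It follows that $W_E\in\cH^+_{ab}\cdot\cH^-_{ab}$, which vanishes for type A.

For type B, $q$ is coprime to 6 on the flavor torus and even on the others. If the index $j$ came from the flavor torus, we would have $q=5$ there. Then $n^-_{Eb}>0$ on all three tori, giving too many zero-modes. So the flavor torus carries a singlet $X$ with $(p,q)=(2,1)$, and $W_E\propto u_X\nu_-$.

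\subsection{List of instantons}

By (\ref{dim}), a singlet ($k=1$) or doublet ($k=2$) has
\begin{equation}
p=2k-t_a\cdot t_X,\qquad q=2k-t_b\cdot t_X .
\label{pq}
\end{equation}
Its root therefore determines its winding numbers, and only 24 candidates have to be examined. Put $\sigma=t_a\cdot t_b$, which is $6-N$ for type A and $1$ for type B. The values of $(t_a\cdot t_X,\,t_b\cdot t_X)$, with multiplicities as subscripts, are
\begin{equation}
\begin{array}{ll}
\sigma=2: & \pm(2,2),\ \pm(1,1)_8,\ (0,0)_6,\\
\sigma=1: & \pm(2,1),\ \pm(1,2),\ \pm(1,-1),\ \pm(1,1)_3,\ \pm(1,0)_3,\ \pm(0,1)_3,\\
\sigma=0: & \pm(2,0),\ \pm(0,2),\ (0,0)_4,\ \pm(1,1)_4,\ \pm(1,-1)_4 .
\end{array}
\end{equation}
For negative $\sigma$ the second entry changes sign. A candidate exists if $p,q>0$ and $v_X$ in (\ref{frame}) is integral, primitive and in the class of $t_X$. The last condition is automatic unless $N$ is even and $p$ is odd, when it selects half of the roots. Table \ref{list} gives the outcome.

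\begin{table}[t]
\centering
\begin{tabular}{c|l|l}
\hline\hline
$(N,s)$ & doublets $(p,q)$ & singlets $(p,q)$\\ \hline
$(3,1)$ & none & $(1,1)_3$\\
$(3,2)$ & $(3,3)_3,(4,5)_3,(5,4)_3$ & $(1,2)_3,(2,1)_3,(3,3)_3$\\ \hline
$(N,1)$, $4\le N\le 8$ & none & $(1,1)_{8-N}$\\
$(4,3)$ & $(2,2)$ & $(2,2)_6$\\
$(5,4)$ & $(2,3),(3,2),(5,5)_3$ & $(2,3)_3,(3,2)_3$\\
$(6,5)$ & $(2,4),(3,3)_2,(4,2)$ & $(2,4),(3,3)_2,(4,2)$\\
$(7,6)$ & $(2,5),(3,4)_3,(4,3)_3,(5,2)$ & none\\
$(8,7)$ & $(2,6),(3,5)_4,(4,4)_6,(5,3)_4,(6,2)$ & none\\
$(5,3)$ & $(3,4)_3,(5,5)_3$ & $(1,3),(2,1)_3,(3,4)$\\
$(7,3)$ & $(4,5)_3$ & $(1,3)_3,(3,2)_3$\\
$(7,4)$ & $(3,5)_3$ & $(1,4),(2,1)_3$\\
$(8,3)$ & $(4,4)_6$ & $(1,3)_4,(3,1)_4$\\
$(8,5)$ & none & $(2,2)_6$\\ \hline\hline
\end{tabular}
\caption{All doublets and singlets on the flavor torus. The first two rows are type B. The cases $(5,2),(7,5),(7,2)$ follow from $(5,3),(7,3),(7,4)$ by $a\leftrightarrow b$.}
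\label{list}
\end{table}

\subsection{Additive instantons}

For additive $X$ we can take $v_a=(1,0)$, $v_X=(1,p)$ and $v_b=(1,N)$. In a sector with intersection number $I$, the intersection points have abscissae $n/I$, with $n\in\Z$ or $n\in\Z+\frac12$. A state is a function with $\phi(n+I)=\pm\phi(n)$, and $P$ acts as $n\to-n$ up to a sign. Its wavefunction is
\begin{equation}
\hat\phi(z)=\sum_n\phi(n)\,e^{\pi i\rho n^2/I+2\pi inz}.
\end{equation}
The triangle with vertices $n,n',n+n'$ has area $\frac12[n^2/p+n'^2/q-(n+n')^2/N]$. Hence the product of states is the product of wavefunctions, as is well known \cite{PZ,CIM2}.

Let $\theta_k(z)=\theta_k(z|\rho)$ be the Jacobi functions, and put $f_S=\prod_{k\in S}\theta_k(z)$ for $S\subset\{1,2,3,4\}$. The four squares $\theta_k(z)^2$ are pairwise independent and span a plane, with basis $h_0,h_1$. Each even space has the form
\begin{equation}
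H^+=f_S\cdot\{\text{forms of degree }n^+-1\text{ in }h_0,h_1\},\qquad |S|=I+2-2n^+ .
\label{fS}
\end{equation}
Indeed, the eight subsets with $|S|\equiv I$ mod 2 realize the eight choices of characteristic and parity, and the dimensions for $S$ and its complement add up to $I$.

An additive doublet thus has $\alpha_i=f_{S'}h_i$ and $\beta_j=f_{S''}h_j$. The three functions $\xi_k=f_{S'}f_{S''}h_0^{2-k}h_1^k$ are a basis of $V$, and
\begin{equation}
D_X=\xi_0\xi_2-\xi_1^2 .
\label{conic}
\end{equation}
This has rank three. The six products $\xi_k\xi_l$ span a five-dimensional space of functions, so (\ref{conic}) is the \emph{unique quadratic relation among the three neutrino wavefunctions}. That description does not refer to $X$. All additive doublets therefore give the same quadratic form up to a factor. We call it $C_N$.

An additive singlet has $u_X=f_{S'}f_{S''}$. The subset $S$ of the neutrinos is the symmetric difference of $S'$ and $S''$, and $|S'|+|S''|=N=|S|+4$. Hence
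\begin{equation}
u_X=f_S\,\theta_k(z)^2\theta_l(z)^2,\qquad \{k,l\}=S'\cap S'',\quad k,l\notin S .
\label{addsing}
\end{equation}

\subsection{Non-additive instantons}

Every other doublet splits into two singlets. For $\sigma=\pm1$ put $t'=\sigma t_b$. Let $r_1,r_2,r_3$ be the roots with $r_k\cdot t_a=r_k\cdot t'=1$; they are orthogonal and sum to $t_a+t'$. For $(N,s)=(8,3)$ let $g_1,\dots,g_4$ be the roots of the $(1,3)$ singlets. With distinct $k,l,m$, the splittings are
\begin{equation}
\begin{array}{c|c|c|c}
(N,s)&(p,q)_X=(p,q)_F+(p,q)_G&t_F&t_G\\ \hline
(3,2)&(3,3)=(1,2)+(2,1)&t_a-r_k&t'-r_l\\
(3,2)&(4,5)=(1,2)+(3,3)&t_a-r_k&-r_l\\
(5,4)&(5,5)=(2,3)+(3,2)&r_k-t'&r_l-t_a\\
(7,3)&(4,5)=(1,3)+(3,2)&r_k&r_l-t_a\\
(8,3)&(4,4)=(1,3)+(3,1)&g_k&g_l-t_a\\
(5,3)&(3,4)=(1,3)+(2,1)&t_a-t'&t'-r_k\\
(5,3)&(5,5)=(3,4)+(2,1)&-t'&t'-r_k\\
(7,4)&(3,5)=(1,4)+(2,1)&t'&r_k-t'
\end{array}
\label{split}
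\end{equation}
In each row $\det(v_F,v_G)=(q_Fp_G-p_Fq_G)/N=1$, and $t_F+t_G$ runs over all roots of the doublets in question. Up to $a\leftrightarrow b$, the rows exhaust the non-additive doublets of Table \ref{list}. Property (P1) gives
\begin{equation}
D_X\propto u_Fu_G .
\end{equation}

In the last three rows $u_F$ does not depend on $k$. For $(5,3)$ it is also the same in the two rows. To see this, apply (P1) to the $(3,4)$ singlet with $-t'=(t_a-t')+(-t_a)$; the second constituent has no even modes. So for $(5,3)$ and $(7,4)$ all doublets share one linear factor, which we call $w$.

Appendix A also shows that a singlet coupling on a torus with $n^+_{ab}=1$ vanishes if and only if $p=q=N=3$. We have thus obtained the first main result.

\medskip\noindent
{\bf Result 1.} {\it The mass term $W_E$ is a multiple, possibly zero, of
\begin{equation}
C_N,\qquad u_Fu_G,\qquad u_X^2,\qquad\text{or, for type B only,}\quad u_X\nu_-,\quad\nu_-^2,
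\label{forms}
\end{equation}
where $X$ is a singlet of Table \ref{list} and $(F,G)$ is a pair in (\ref{split}), up to $a\leftrightarrow b$. It has rank three if and only if $E$ is an additive doublet on the flavor torus and a singlet with $(p,q,N)\ne(3,3,3)$ on each other torus. In that case the model is of type A and $W_E\propto C_N$.}
\medskip

Model 1-(I) of \cite{KTU} has $(p,q,N)=(3,3,6)$ and gives $C_6$. Model 1-(II) is the first row of (\ref{split}), in agreement with the singular matrix found there. Model 2 is the sixth row. Its mass term is $wu_G$, and it has rank two because $w$ and $u_G$ are independent (appendix B). Summing over positions and Wilson lines of this instanton keeps the factor $w$, so one neutrino stays massless. This corrects the statement in \cite{KTU} that the rank is full.\footnote{Here is a direct check at leading order. Up to normalization of the states, the couplings of Model 2 are sums of $Q^{n^2}$, $Q=e^{\pi i\rho/240}$, over positive odd $n$ in fixed classes $\pm n$ mod 5, 3 and 8. For $ij=00,01,10,11$, the smallest $n$ for the three neutrinos are $(15,45,25,5)$, $(9,21,1,11)$ and $(33,3,7,13)$. The minors $m_{ij}$ with column $ij$ deleted begin with $-Q^{35},Q^{155},Q^{115},-Q^{235}$. The determinant of the mass matrix is proportional to $m_{00}m_{11}-m_{01}m_{10}$, and the two leading terms cancel.}

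\subsection{Explicit full-rank matrices}

To compute $C_N$ it is enough to find one quadratic identity among the wavefunctions. All bases $\nu_j$ below are orthonormal and independent of $\rho$. We write $\vartheta_k=\theta_k(0|\rho)$. A half-period shift of $z$ acts on $\phi$, up to a phase, by $\phi(n)\to e^{\pi in}\phi(n)$, by $n\to n+N/2$, or by both. It is therefore a constant unitary map.

\paragraph{$N=4$ and $8$.}
We use $\vartheta_3^2\theta_3(2z)^2=\vartheta_2^2\theta_2(2z)^2+\vartheta_4^2\theta_4(2z)^2$. For $N=4$ the functions $\theta_k(2z)$, $k=2,3,4$, are orthogonal with equal norms. Hence $C_4=\vartheta_3^2\nu_3^2-\vartheta_2^2\nu_2^2-\vartheta_4^2\nu_4^2$, as in \cite{Hoshiya}.

For $N=8$ a basis is $\theta_1(2z)\theta_k(2z)=c_k\nu_k$. Landen's identities read
\begin{equation}
\begin{aligned}
\theta_1(x)\theta_2(x)&=\theta_4(0|2\rho)\,\theta_1(2x|2\rho),&\theta_4(0|2\rho)^2&=\vartheta_3\vartheta_4,\\
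\theta_1(x)\theta_4(x)&=\tfrac12\theta_2(0|\tfrac\rho2)\,\theta_1(x|\tfrac\rho2),&\theta_2(0|\tfrac\rho2)^2&=2\vartheta_2\vartheta_3 ,
\end{aligned}
\end{equation}
and $\rho\to\rho+1$ gives the one for $\theta_1\theta_3$. They show that the $\nu_k$ are constant and orthogonal, with $|c_k|^2=2|\vartheta_2\vartheta_3\vartheta_4/\vartheta_k|$. So $C_8$ is diagonal with entries $\pm\vartheta_k^2c_k^2$, and the masses are in the ratio
\begin{equation}
|\vartheta_2|:|\vartheta_3|:|\vartheta_4| .
\label{C8}
\end{equation}

\paragraph{$N=6$.}
Let $\{k,l\}$ be the complement of $S$, and take $h_0=\theta_k(z)^2$, $h_1=\theta_l(z)^2$. Then $C_6$ is (\ref{conic}) with $\xi_j=f_Sh_0^{2-j}h_1^j$, and (\ref{addsing}) shows that every singlet gives $u_X=\xi_1$. One half-period shift preserves $S$ and exchanges $k$ with $l$. Normalized to fix $\xi_1$, it acts as
\begin{equation}
T:\quad \xi_0\to\lambda\xi_2,\qquad\xi_1\to\xi_1,\qquad\xi_2\to\lambda^{-1}\xi_0
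\label{T}
\end{equation}
for some $\lambda$. This constant involution preserves both $C_6$ and $u_X$. In Model 1-(I) it is the exchange of two generations found in \cite{KTU}.

\paragraph{$N=5$ and $7$.}
After a half-period shift, $S=\{1\}$ or $\{2,3,4\}$. For $j\in\Z_N$ put
\begin{equation}
x_j(z)=i(-1)^je^{\pi i\rho j^2/N+2\pi ijz}\,\theta_1(Nz+j\rho\,|N\rho),\qquad y_j=x_j(0)=-y_{-j}.
\end{equation}
The $x_j$ are the wavefunctions of the intersection points. The three-term identity of Weierstrass gives the classical quadrics of Bianchi and Klein,
\begin{equation}
x_{i+j}x_{k+l}\,y_{i-j}y_{k-l}+x_{i+k}x_{l+j}\,y_{i-k}y_{l-j}+x_{i+l}x_{j+k}\,y_{i-l}y_{j-k}=0 .
\label{three}
\end{equation}
For $N=5$ they are $R_m=y_1y_2x_m^2+y_2^2x_{m+1}x_{m-1}-y_1^2x_{m+2}x_{m-2}=0$. The neutrinos are $\nu_0=x_0$ and $\nu_j=(x_j+x_{-j})/\sqrt2$. The combination $y_1y_2R_0+\frac12y_2^2(R_1+R_{-1})-\frac12y_1^2(R_2+R_{-2})$ is
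\begin{equation}
C_5=y_1^2y_2^2(\nu_0^2-\nu_1\nu_2)+y_1y_2^3\nu_1^2-y_1^3y_2\nu_2^2+\tfrac1{\sqrt2}\,\nu_0(y_1^4\nu_1+y_2^4\nu_2).
\end{equation}
For $N=7$ the neutrinos are $\nu_j=(x_j-x_{-j})/\sqrt2$ with $j=1,2,4$, and
\begin{equation}
C_7=\sum_{j=1,2,4}\left(y_jy_{2j}\,\nu_j^2+y_j^2\,\nu_j\nu_{2j}\right).
\label{C7}
\end{equation}
To check this, collect the terms $x_ix_j$ by $i+j$ mod 7. Those with $i+j=0$ and $2$ cancel by (\ref{three}) with $(i,j,k,l)=(0,1,2,4)$ and $(3,5,1,0)$. The others follow on multiplying all indices by $\pm1,\pm2,\pm4$. The matrix of $C_7$ is proportional to the Hessian matrix of the Klein quartic $y_1^3y_2+y_2^3y_4+y_4^3y_1$.

The different monomials in $y$ that occur in $C_5$, or in $C_7$, have different leading powers of $e^{\pi i\rho}$. A constant linear map that preserves $C_N$ for all $\rho$ must preserve the coefficient of each monomial, and so it is $\pm1$. Thus the full-rank matrix has a nontrivial moduli-independent symmetry if and only if $N$ is even.

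\section{Flavor structure of the total mass matrix}

We now sum over instantons in type A models. Let $\cM(N,s)$ be the span of the forms (\ref{forms}) that belong to the configuration $(N,s)$. By Result 1, $W\in\cM(N,s)$ for any weights.

No smaller space has this property, because each form is some $W_E$ when $I_{ab}=(N,1,1)$. To obtain $D_X$, take $(1,1)$ singlets on the second and third tori. To obtain $u_X^2$, take a $(1,1)$ singlet on the third torus and the $(2,3)$ doublet with root $t_a$ on the second. The determinant of this doublet is nonzero. Indeed, after a cyclic relabeling of the cycles its coupling is multiplication by the single state with $I=1$, which is injective by (P2).

For $s=1$ there are no doublets and $8-N$ singlets. Any three or fewer of their vectors are independent by (P3), so their squares are independent. The cases $(6,5)$, $(7,6)$ and $(8,7)$ follow from Table \ref{list} and section 3.5. The remaining ten are treated in appendix B. This gives the second main result.

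\medskip\noindent
{\bf Result 2.} {\it For every $\rho$, the spans for the eighteen type A configurations are as follows.}
\begin{center}
\begin{tabular}{c|c|c|c}
\hline\hline
$(N,s)$ & total mass term $W$ & $\dim\cM$ & maximal rank\\ \hline
$(7,6)$, $(8,7)$ & $\kappa\,C_N$ & 1 & 3\\
$(6,5)$ & $\kappa\,C_6+\kappa'\xi_1^2$ & 2 & 3\\
$(N,1)$, $4\le N\le8$ & $\sum_{k=1}^{8-N}\kappa_ku_k^2$ & $8-N$ & $\min(3,8-N)$\\
the other ten & any quadratic form & 6 & 3\\ \hline\hline
\end{tabular}
\end{center}

The first three rows give predictions that hold for arbitrary instanton weights.

\begin{itemize}
\item For $(6,5)$ the whole sum is invariant under (\ref{T}). The bimaximal symmetry of Model 1-(I) is therefore respected by instantons of every winding number, position and Wilson line.

\item For $(7,6)$ and $(8,7)$ the weights affect only the overall scale. The mass ratios and the mixing depend on the single modulus $\rho$, through (\ref{C7}) and (\ref{C8}).

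\item For $(8,7)$, order the masses as $M_1\le M_2\le M_3$. With the flavor-universal tree-level kinetic terms, Jacobi's identity $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$ gives
\begin{equation}
M_3^4\le M_1^4+M_2^4 ,
\end{equation}
with equality for ${\rm Re}\,\rho=0$. In particular $M_3\le2^{1/4}M_2$.

\item For $s=1$ and $N=6,7,8$, at least $N-5$ neutrinos receive no Majorana mass from these instantons.
\end{itemize}

In addition, for $(5,2)$, $(5,3)$, $(7,2)$ and $(7,4)$ the sum over all doublets of the flavor torus is divisible by $w$. Three massive neutrinos then require an instanton whose zero-mode pairs come from another torus.

\section{Conclusion and discussion}

We have classified the three-generation Majorana masses induced by rigid instantons on the $\Z_2\times\Z_2'$ orbifold. On each torus the twisted charge of an instanton fixes its winding numbers, which makes the problem finite. An additive doublet gives the unique quadratic relation among the neutrino wavefunctions, and every other contribution factorizes. For generations from one torus, the two integers $N$ and $s$ decide how strongly the total matrix is constrained. The generation number and even $N$ are not enough: $N=8$ gives no mass for $s=1$, no constraint for $s=3,5$, and the fixed ratios (\ref{C8}) for $s=7$.

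Our analysis does not cover cycles that are parallel on one torus, non-factorizable cycles, or multi-instanton effects. We have not imposed tadpole cancellation or decided which weights are nonzero in a particular vacuum. Such conditions can only reduce the spaces of Result 2. It would be interesting to embed the configurations $(7,6)$ and $(8,7)$ in global models and to combine them with the Dirac masses.

\appendix

\section{Properties of the 3-point couplings}

We use the theorem of Polishchuk and Zaslow \cite{PZ}, completed in \cite{Kreussler}. It assigns to a line with primitive winding vector $(r,d)$, $r>0$, and a Wilson line a stable bundle $\cE_x$ of rank $r$ and degree $d$ on $\mathbb{C}/(\Z+\rho\Z)$. A line with winding vector $(0,1)$ gives the skyscraper sheaf of a point, and different positions or Wilson lines give different points. For $\det(v_x,v_y)>0$ one has $H_{xy}\simeq{\rm Hom}(\cE_x,\cE_y)$, and the triangle sum is the composition of maps. In this case ${\rm Ext}^1(\cE_x,\cE_y)=0$ by stability and Serre duality.

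The triangle sums do not depend on the lattice basis. Any primitive linear form that is positive on $v_a$ and $v_b$ can therefore serve as the rank. The coupling of three states is also unchanged by the cyclic relabeling $(v_a,v_X,v_b)\to(v_X,v_b,-v_a)$.

\paragraph{Proof of (P1).}
Since $t_X=t_F+t_G$ is a root, $t_F\cdot t_X=t_X\cdot t_G=1$ and $t_F\cdot t_G=-1$. The three intersection numbers are one. By (\ref{dim}), the generators $\varphi\in H_{FX}$ and $\psi\in H_{XG}$ are even, while $H^+_{FG}=0$. Hence $\varphi\psi=0$.

By stability, the slope of the image of $\varphi$ lies between those of $\cE_F$ and $\cE_X$. Its rank and degree thus form a non-negative integer combination of $v_F$ and $v_X$. Its rank is at most that of $\cE_F$, so this combination is $v_F$ and $\varphi$ is injective. In the same way $\psi$ is surjective. Ranks and degrees add, so $0\to\cE_F\to\cE_X\to\cE_G\to0$ is exact. Taking Hom spaces and their even parts gives the exact sequences
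\begin{equation}
0\to H^+_{aF}\to H^+_{aX}\to H^+_{aG}\to0,\qquad
0\to H^+_{Gb}\to H^+_{Xb}\to H^+_{Fb}\to0 .
\end{equation}
The two subspaces multiply to zero because $\varphi\psi=0$. In adapted bases, associativity then gives
\begin{equation}
(\alpha_i\beta_j)_X=\begin{pmatrix}(\alpha_i\beta_j)_F&0\\ *&(\alpha_i\beta_j)_G\end{pmatrix}.
\end{equation}
The upper left block has $n^+_{aF}$ rows and $n^+_{Fb}$ columns, and both statements follow.

\paragraph{Proof of (P2).}
Take $\ell$ as the rank, so that $\cE_X$ is a line bundle. At a generic point a nonzero $\alpha$ is surjective and a nonzero $\beta$ is injective, so $\alpha\beta\ne0$. For additive $X$ take $\ell(x,y)=x+y$ in (\ref{frame}). For $p=1$ take $\ell(v_a)=\ell(v_X)=1$, which gives $\ell(v_b)=N-q$. The case $q=1$ is symmetric.

\paragraph{Proof of (P3).}
Relabel cyclically and choose the basis $v_b=(1,0)$, $-v_a=(p,N)$, $-v_X=(0,1)$. A state $\nu$ dual to $H_{ab}$ is now a map from a line bundle of degree zero to a stable bundle of slope $N/p$. The $X_k$ are distinct points $z_k$, and the coupling is the evaluation of $\nu$ at $z_k$.

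Suppose that an even $\nu$ annihilates every $H^+_{aX_k}H^+_{X_kb}$. By parity it also has no coupling to $H^-_{aX_k}$, so it vanishes at each $z_k$. It then defines a map from a line bundle of degree $m>N/p$, and stability forces $\nu=0$. This proves the first statement.

For $p=1$, $u_{X_k}$ is the evaluation at $z_k$ of sections of a line bundle of degree $N$. For $N\ge4$, evaluations at three or fewer points are independent by Riemann--Roch.

\paragraph{Singlet couplings for $n^+_{ab}=1$.}
Here $p,q,N\le4$, and by cyclic relabeling we take $N$ to be the largest. The cases $p=q=N=2$ and $4$ do not occur, because $v_a+v_b$ is then not primitive. The condition on common divisors leaves four possibilities.
\begin{itemize}
\item One of $p,q$ is one and the other is less than $N$. The coupling is nonzero by (P2).
\item $(p,q,N)=(2,2,4)$. This is additive, and (P2) applies.
\item $(p,q,N)=(1,1,1)$. The coupling is a theta constant with half-integer characteristic. Opposite triangles contribute equally because all modes are even. It is therefore $\pm\vartheta_2$, $\pm\vartheta_3$ or $\pm\vartheta_4$, and never zero.
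\item $(p,q,N)=(3,3,3)$. Then $s=2$ and $t_X=-t_a-t_b$. Split $(3,3)=(1,2)+(2,1)$ with $t_F=-t_b$ and $t_G=-t_a$. We find $n^+_{aF}=1$ and $n^+_{Fb}=0$, so the coupling vanishes by (P1).
\end{itemize}

\section{The unconstrained configurations}

We show that $\dim\cM=6$ in the ten remaining cases, up to $a\leftrightarrow b$. A nonzero linear functional that annihilates $\cM$ defines a conic in the projective plane $\mathbb{P}(V)$, which passes through all singlet points $u_X$. It contains any line with three distinct singlet points. It also contains the line through two distinct singlet points whose product lies in $\cM$. A conic cannot contain three distinct lines, so it suffices to find three.

\paragraph{$(4,3)$.}
By (\ref{addsing}) the six points are $\theta_k(z)^2\theta_l(z)^2$. Fixing $k$ gives four distinct lines with three points each.

\paragraph{$(5,4)$, $(7,3)$ and $(8,3)$.}
Write $F_k,G_l$ for the singlets in (\ref{split}). The vectors $u_{F_1},u_{F_2},u_{F_3}$ are a basis of $V$. This follows from (\ref{addsing}) for $N=5$, and otherwise from (P3), since $3\cdot3>N$. The $u_{G_l}$ are nonzero by (P2), where for $N=7$ we take $\ell(x,y)=2x+y$.

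Exchanging $k$ and $l$ in (\ref{split}) gives the same doublet, so $u_{F_k}u_{G_l}\propto u_{F_l}u_{G_k}$. Unique factorization gives $u_{G_k}\propto u_{F_k}$. Hence $\cM$ contains all products of the basis vectors.

\paragraph{$(5,3)$ and $(7,4)$.}
Let $G_k$ be the three $(2,1)$ singlets. Their vectors $u_k$ are a basis by (P3). For $N=7$ we use $m=4$, including the cycle with root $-t_a$, which has $H^+_{aX}=0$.

Now consider the four cycles with $(p,q)=(1,s)$ and $t_a\cdot t=1$. One is the singlet that gives $w$. The other three, $X_m$, have roots $r_m$ for $N=5$ and $t_a-r_m$ for $N=7$. The spaces $\Pi_m=H^+_{aX_m}H^+_{X_mb}$ have dimension two. For $k\ne m$ one finds $t_{X_m}\cdot t_{G_k}=1$, so $H^+_{aG_k}=H^+_{aX_m}H^+_{X_mG_k}$ by (P2). Thus $\Pi_m$ is spanned by the two $u_k$ with $k\ne m$.

Since $2s>N$, (P3) shows that $w$ and $\Pi_m$ span $V$. So $w$ is not in the span of any two $u_k$. The three lines through $w$ and $u_k$ are therefore distinct, and $wu_k\in\cM$.

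\paragraph{$(8,5)$.}
Consider the four cycles $F$ with $(p,q)=(5,1)$ and $t_b\cdot t_F=1$. They have $n^+_{aF}=2$. By (P2) the spaces $H^+_{aF}H^+_{Fb}$ are lines in $\mathbb{P}(V)$, and by (P3) these lines are distinct.

Fix $F$, and take the four cycles $X$ with $(p,q)=(2,2)$ and $t_X\cdot t_F=1$. One has root $-t_a$ and $H^+_{aX}=0$, and the other three are singlets. Relative to the pair $(a,F)$ they have $(p,q,N)=(2,1,5)$. Apply (P3) to the first cycle together with any two of the singlets. It shows that those two singlets span $H^+_{aF}$. Each of the four lines thus contains three distinct singlet points, which completes the proof of Result 2.

\begin{thebibliography}{99}
\bibitem{BCW} R.~Blumenhagen, M.~Cveti\v{c} and T.~Weigand, ``Spacetime instanton corrections in 4D string vacua,'' hep-th/0609191.
\bibitem{IU} L.~E.~Ib\'a\~nez and A.~M.~Uranga, ``Neutrino Majorana masses from string theory instanton effects,'' hep-th/0609213.
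\bibitem{BCMS} R.~Blumenhagen, M.~Cveti\v{c}, F.~Marchesano and G.~Shiu, ``Chiral D-brane models with frozen open string moduli,'' hep-th/0502095.
\bibitem{CRW} M.~Cveti\v{c}, R.~Richter and T.~Weigand, ``Computation of D-brane instanton induced superpotential couplings,'' hep-th/0703028.
\bibitem{KTU} T.~Kobayashi, Y.~Tatsuta and S.~Uemura, ``Majorana neutrino mass structure induced by rigid instantons on toroidal orbifold,'' Phys.\ Rev.\ D {\bf 93} (2016) 065029, arXiv:1511.09256. We refer to the arXiv text.
\bibitem{Hoshiya} K.~Hoshiya, S.~Kikuchi, T.~Kobayashi, K.~Nasu, H.~Uchida and S.~Uemura, ``Majorana neutrino masses by D-brane instanton effects in magnetized orbifold models,'' arXiv:2103.07147.
\bibitem{Kikuchi} S.~Kikuchi, T.~Kobayashi, K.~Nasu, H.~Uchida and S.~Uemura, ``Modular symmetry anomaly and non-perturbative neutrino mass terms in magnetized orbifold models,'' arXiv:2202.05425.
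\bibitem{HKKU} K.~Hoshiya, S.~Kikuchi, T.~Kobayashi and H.~Uchida, ``Quark and lepton flavor structure in magnetized orbifold models at residual modular symmetric points,'' arXiv:2209.07249, appendix C.2.
\bibitem{CIM} D.~Cremades, L.~E.~Ib\'a\~nez and F.~Marchesano, ``Yukawa couplings in intersecting D-brane models,'' hep-th/0302105.
\bibitem{GU} I.~Garc\'ia-Etxebarria and A.~M.~Uranga, ``Non-perturbative superpotentials across lines of marginal stability,'' arXiv:0711.1430.
\bibitem{HKU} Y.~Hamada, T.~Kobayashi and S.~Uemura, ``Flavor structure in D-brane models: Majorana neutrino masses,'' arXiv:1402.2052.
\bibitem{AIM} S.~Antusch, L.~E.~Ib\'a\~nez and T.~Macr\`i, ``Neutrino masses and mixings from string theory instantons,'' arXiv:0706.2132.
\bibitem{PZ} A.~Polishchuk and E.~Zaslow, ``Categorical mirror symmetry: the elliptic curve,'' math/9801119.
\bibitem{CIM2} D.~Cremades, L.~E.~Ib\'a\~nez and F.~Marchesano, ``Computing Yukawa couplings from magnetized extra dimensions,'' hep-th/0404229.
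\bibitem{Kreussler} B.~Kreussler, ``Homological mirror symmetry in dimension one,'' math/0012018, Theorem 4.1.
\end{thebibliography}

\end{document}
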